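# A short proof of the trichotomy for the 1-equivariant harmonic map flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Zhou used parabolic gluing to construct global solutions of the 1-equivariant harmonic map flow whose gradient decays, stays of order one, or grows like $\ln t$, according to the tail of the initial datum. We prove their theorem with one application of the maximum principle and one integral identity, treating the three regimes together. The initial data are explicit, and the proof gives exact asymptotics. A comparison argument then extends the gradient rates to large data.

## 1. Introduction

The 1-equivariant harmonic map flow from $\mathbb R^2$ to $S^2$ is

$$v_t=v_{rr}+\frac{v_r}{r}-\frac{\sin 2v}{2r^2},\qquad v(0,t)=\pi. \tag{1}$$

It is invariant under time translations and under $v\mapsto v(r/L,t/L^2)$. It has the steady states

$$Q_\mu(r)=\pi-2\arctan\frac r\mu=2\arctan\frac\mu r,\qquad \mu>0.$$

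Write $\langle r\rangle=\sqrt{1+r^2}$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For $\gamma>1$ put

$$m(t)=\begin{cases}(2+t)^{1-\gamma/2},&1<\gamma<2,\\ \ln(2+t),&\gamma=2,\\ 1,&\gamma>2.\end{cases}$$

The function $m$ is nondecreasing, $m(2t)\le 2m(t)$, and

$$\int_0^\infty\langle r\rangle^{1-\gamma}e^{-r^2/4t}\,dr\asymp m(t)\qquad(t\ge1). \tag{2}$$

Let $\eta$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

### Known results

**Theorem (Wei–Zhang–Zhou [1]).** *For every $\gamma>1$ and every sufficiently large $t_0$, equation (1) has a global solution on $[t_0,\infty)$ whose initial datum satisfies $v_0(0)=\pi$ and $v_0(r)\asymp r^{1-\gamma}$ as $r\to\infty$, and such that, as $t\to\infty$,*

$$\|v_r(\cdot,t)\|_\infty\asymp\frac{\ln t}{m(t)},\qquad v(r,t)\sim\eta\Big(\frac r{\sqrt t}\Big)Q_{\mu(t)}(r),\qquad \mu(t)\asymp\frac{m(t)}{\ln t}.$$

The middle relation identifies the leading term of $v$. We prove it with explicit error bounds.

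These rates match those predicted by Fila and King [2] for the critical heat equation in $\mathbb R^4$. The proof in [1] uses non-local and elliptic corrections of the bubble, an integro-differential equation for $\mu$, a weighted linear theory, and an inner–outer fixed point argument. I know of no other proof.

For 2-equivariant maps, the dependence of the scale on the tail was found by Gustafson, Nakanishi and Tsai [3], and extended to all finite-energy data by Jeong and Kim [4]. For (1), Kim [5], building on Jendrej and Lawrie [6], showed that finite-energy solutions have at most one bubble, without determining its scale. Dávila and Van Steirteghem [7] used gluing to prove stability of $Q_1$ under small non-symmetric perturbations decaying faster than $1/r$. That setting corresponds to $\gamma=2$.

### Results

We start the flow at $t=0$. Call $v_0$ *admissible* if

$$v_0(r)=2\arctan\frac{\lambda_0(r)}r,\qquad \lambda_0\in C^\infty(\mathbb R)\text{ even},\qquad \lambda_0\asymp\langle r\rangle^{2-\gamma}.$$

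Equivalently, $\pi-v_0$ is smooth and odd, $v_0'(0)<0$, $0<v_0<\pi$ for $r>0$, and $v_0\asymp r^{1-\gamma}$ at infinity.

**Theorem 1.** *Let $\gamma>1$ and $0<\delta<\frac12\min(\gamma-1,1)$. There is $\varepsilon=\varepsilon(\gamma,\delta)>0$ with the following property. If $v_0$ is admissible and*

$$|\lambda_0'(r)|\le\varepsilon\, r\langle r\rangle^{-\gamma}\qquad(r\ge0), \tag{3}$$

*then the solution of (1) is smooth and global. Put $\mu(t)=2/|v_r(0,t)|$. As $t\to\infty$, the following hold.*

**(a)** *Rates:*
$$\mu(t)\asymp \frac{m(t)}{\ln t},\qquad \|v_r(\cdot,t)\|_\infty=\frac{2+o(1)}{\mu(t)}.$$

**(b)** *Profile:*
$$\|v-Q_\mu\|_\infty\lesssim t^{-\delta},\qquad \|\partial_r(v-Q_\mu)\|_\infty\lesssim\frac{m(t)}t,\qquad \Big|\frac v{Q_\mu}-1\Big|\lesssim\frac{r^2\ln t}t.$$
*The first two bounds also hold with $\eta(r/\sqrt t)Q_\mu$ in place of $Q_\mu$.*

**(c)** *Constants: if $\gamma>2$, then $\mu(t)\ln t$ has a finite positive limit. If $\gamma\le2$ and $r^{\gamma-1}v_0(r)\to A$, then*
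$$\frac{\mu(t)\ln t}{m(t)}\longrightarrow\begin{cases}\dfrac{2^{1-\gamma}\,\Gamma(1-\gamma/2)}{\gamma-1}\,A,&1<\gamma<2,\\[2mm] A/2,&\gamma=2.\end{cases}$$

The *model datum*

$$v_0(r)=2\arctan\frac{a\langle r\rangle^{2-\gamma}}r,\qquad a>0,\quad a|2-\gamma|\le\varepsilon, \tag{4}$$

satisfies the hypotheses. After a time translation, **(a) and (b) therefore give the theorem of Wei, Zhang and Zhou, for every $\gamma>1$ and every $t_0$.** The constants in the asymptotics do not depend on $t_0$. By rescaling one can also arrange $r^{\gamma-1}v_0\to1$. For $A=1$, the constants in (c) agree with those of the approximate scale $\mu_0$ in [1].

The gradient rates do not need the smallness condition (3).

**Theorem 2.** *For every $\gamma>1$ and every admissible $v_0$, the solution of (1) is global and $\|v_r(\cdot,t)\|_\infty\asymp \ln t/m(t)$ as $t\to\infty$.*

### What is new

The main contribution is the proof, which has two ingredients.

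1. Write $v=2\arctan(\lambda(r,t)/r)$. The maximum principle bounds $\lambda_r/r$ by a solution of the planar heat equation. Hence $v$ is close to a bubble.
2. The quantity $\frac12\int(v+\sin v)\,dr$, cut off by a backward Gaussian, is almost conserved. It is of size $m(t)$ for the initial datum, and about $\mu\ln(t/\mu^2)$ for the bubble.

Equating these two values gives the trichotomy. No approximate solution, linearized operator or non-local equation is needed. The results also apply to explicit classes of data, whereas [1] constructs particular solutions.

Several tools are borrowed. Studying the Bogomolny defect $v_r+r^{-1}\sin v$ in place of $v$ is the idea of the generalized Hasimoto transform [8, 9, 3]. Controlling a superlinear equation by a time-dependent multiple of a heat flow is classical for the Fujita equation [10, 11]. Backward Gaussian weights are familiar from Struwe's monotonicity formula [12].

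We use only textbook facts: local existence, regularity and comparison for bounded solutions of semilinear heat equations, and heat kernel estimates (see [11]). Sections 2–5 prove (a) and (b). Section 6 proves the additional statements. Unless indicated otherwise, constants depend only on $\gamma$, $\delta$ and $v_0$.

## 2. Local theory

Let $v_0$ be admissible. Regard $w=(\pi-v)/r$ as a radial function on $\mathbb R^4$. Then (1) becomes

$$w_t=\Delta_{\mathbb R^4}w+f(r,w),\qquad f(r,w)=\frac{2rw-\sin 2rw}{2r^3}.$$

The function $f$ is smooth in $(r^2,w)$, with $f(r,0)=0$ and $0\le f_w\le2w^2$. The datum $w_0$ is smooth and $w_0\asymp\langle r\rangle^{-1}$. So there is a unique smooth solution on a maximal interval $[0,T_*)$, bounded for $t\le T$ whenever $T<T_*$. If $T_*<\infty$, then $\|w(t)\|_\infty$ is unbounded as $t\uparrow T_*$.

Fix $T<T_*$. By comparison $w\ge0$, so $f\ge0$ and $w\ge e^{t\Delta}w_0\ge c_T\langle r\rangle^{-1}$ for some $c_T>0$. We also have $w\le\pi/r$. This is clear in a small ball, since $w$ is bounded, and outside the ball it follows by comparison with the steady state $\pi/r$. Thus

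$$0\le v\le\pi-c_T\,r\langle r\rangle^{-1}\qquad(0\le t\le T). \tag{5}$$

On $\mathbb R^2$, the function $\phi=x_1w$ equals $\pi-v$ along the positive $x_1$-axis. It satisfies $|\phi|\le\pi$ and $|\phi_t-\Delta\phi|=|x_1f|\le\pi w^2$. Duhamel's formula gives, for $0\le t_1<t<T_*$,

$$\|v_r(t)\|_\infty\le\|\nabla e^{(t-t_1)\Delta}\phi(t_1)\|_\infty+C\sqrt{t-t_1}\,\sup_{t_1\le s\le t}\|w(s)\|_\infty^2. \tag{6}$$

In Sections 3–5 we assume (3). Then $v_0'$ is bounded, so (6) with $t_1=0$ shows that $v_r$ is bounded for $t\le T$.

## 3. The solution stays close to a bubble

Define

$$\lambda=r\tan\frac v2=r\cot\frac{rw}2,\qquad g=\frac{\lambda_r}r,\qquad q=v_r+\frac{\sin v}r.$$

Since $w>0$ and $rw\le\pi$, the functions $\lambda\ge0$ and $g$ are smooth and even in $r$. Moreover $\lambda(0,t)=2/w(0,t)=\mu(t)$. Differentiating $v=2\arctan(\lambda/r)$ gives

$$q=(1+\cos v)\,g,\qquad v_t=(1+\cos v)\,\frac{\lambda_t}r. \tag{7}$$

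In particular $g$ is bounded for $t\le T<T_*$: use continuity for $r\le1$, and (5) and (7) for $r\ge1$.

Equation (1) factors as

$$v_t=q_r+\frac{1-\cos v}r\,q. \tag{8}$$

Abbreviate $k=\cos v$ and $S=r^{-1}\sin v$, so that $v_r=(1+k)g-S$. Substituting (7) in (8) and dividing by $(1+k)/r$, we get

$$\lambda_t=rg_r+2(1-k)g-rg^2\sin v. \tag{9}$$

Applying $r^{-1}\partial_r$ gives

$$g_t=\mathcal Dg-2gg_r\sin v+Vg,\qquad \mathcal D=\partial_r^2+\frac{3-2k}r\,\partial_r, \tag{10}$$

where

$$\begin{aligned}V&=2Sv_r-(S+kv_r)g=-2S^2+(1+3k)Sg-k(1+k)g^2\\&=\frac{(1-k)^2}8g^2-2\Big(S-\frac{1+3k}4g\Big)^2\le\frac{g^2}2.\end{aligned} \tag{11}$$

At $r=0$, the operator $\mathcal D$ acts on smooth even functions as $6\partial_r^2$. The upper bound in (11) does not involve the scale of the bubble, so we can estimate $g$ before knowing anything about $\mu$.

Let $H=e^{t\Delta}\langle x\rangle^{-\gamma}$ be the heat flow **on $\mathbb R^2$**. It is positive, radial and nonincreasing in $r$. Its datum is bounded, Lipschitz, and belongs to $L^p(\mathbb R^2)$ for $1/p=1/2+\delta$. The $L^p$–$L^q$ estimates give

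$$\|H\|_{L^2}+(1+t)^{1/2}\|H\|_\infty+(1+t)\|H_r\|_\infty\le C_{\gamma,\delta}(1+t)^{-\delta}. \tag{12}$$

**Lemma 3.** *If $\varepsilon=\varepsilon(\gamma,\delta)$ is small enough, then $|g|\le2\varepsilon H$ for $0\le t<T_*$.*

*Proof.* Let $b=\varepsilon\big(2-(1+t)^{-\delta}\big)H$. Since $b_r\le0$ and $3-2k\ge1$, we have $\mathcal Db\le\Delta_{\mathbb R^2}b$. By (12), for small $\varepsilon$,

$$b_t-\mathcal Db\ \ge\ \tfrac\delta2(1+t)^{-1-\delta}\,b\ \ge\ 2b|b_r|+\tfrac12b^3.$$

Let $y$ be either $g$ or $-g$. By (10) and (11), wherever $y>0$,

$$y_t-\mathcal Dy\le2y|y_r|+\tfrac12y^3.$$

By (3), $z=y-b$ is nonpositive at $t=0$. Fix $T<T_*$. For $t\le T$ the functions $y$, $b$ and $b_r$ are bounded, so for some $K$,

$$z_t\le\mathcal Dz+K(|z_r|+z)\qquad\text{wherever }z>0.$$

For $\sigma>0$ let $\psi=\sigma e^{(2K+13)t}(1+r^2)$. Since $\mathcal D(1+r^2)\le12$, we have $\psi_t>\mathcal D\psi+K(|\psi_r|+\psi)$.

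Suppose $z\ge\psi$ somewhere with $t\le T$. Since $z$ is bounded, there is a first time at which $z=\psi$ at some $r\ge0$. At that point $z_t\ge\psi_t$, $z_r=\psi_r$ and $\mathcal Dz\le\mathcal D\psi$, which contradicts the last two inequalities. Hence $z<\psi$. Letting $\sigma\to0$ gives $y\le b$. ∎

Set $h(t)=2\varepsilon H(0,t)$, so that $|g|\le h$ and $|q|\le2h$. By (12) and (2),

$$h(t)\lesssim(1+t)^{-1/2-\delta},\qquad h(t)=\frac\varepsilon t\int_0^\infty\langle r\rangle^{-\gamma}e^{-r^2/4t}\,r\,dr\lesssim\frac{m(t)}t\quad(t\ge1). \tag{13}$$

We record three consequences, valid for $t<T_*$.

First, integrate $\lambda_r=rg$. Using either $|g|\le h$, or Cauchy–Schwarz and (12), we obtain

$$|v-Q_\mu|\le\frac2r|\lambda-\mu|\le\frac2r\int_0^r|g|\,\rho\,d\rho\le\min\big\{hr,\ C(1+t)^{-\delta}\big\}. \tag{14}$$

Second, $Q_\mu'=-r^{-1}\sin Q_\mu$, so $\partial_r(v-Q_\mu)=q-r^{-1}(\sin v-\sin Q_\mu)$. Since $\|Q_\mu'\|_\infty=2/\mu$, this gives

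$$|\partial_r(v-Q_\mu)|\le3h,\qquad \frac2\mu\le\|v_r\|_\infty\le\frac2\mu+3h. \tag{15}$$

Third, (9) at $r=0$ reads $\dot\mu=4g(0,t)$. Hence, by (13),

$$\mu(t)\lesssim(1+t)^{1/2-\delta}. \tag{16}$$

## 4. An almost conserved mass

Let $F(v)=\frac12(v+\sin v)$. This function is 1-Lipschitz, and $\max(\sin v,v/2)\le F(v)\le v$ on $[0,\pi]$. For $\tau>0$ define

$$J(t,\tau)=\int_0^\infty F(v(r,t))\,e^{-r^2/4\tau}\,dr.$$

Since $v_0\asymp\langle r\rangle^{1-\gamma}$, (2) gives

$$J(0,T)\asymp m(T)\qquad(T\ge1). \tag{17}$$

**Lemma 4.** *Let $T>0$ and $G(r,s)=e^{-r^2/4(T-s)}$. For $0\le s<\min(T,T_*)$,*

$$\frac d{ds}J(s,T-s)=X(s)-\frac{Y(s)}{4(T-s)}, \tag{18}$$

*where*

$$X=\frac12\int_0^\infty q^2\sin v\;G\,dr,\qquad Y=\int_0^\infty(v-\sin v\cos v)\,G\,dr.$$

*Proof.* Let $P=v+\sin v$ and $\Phi=(1+\cos v)q$. Multiplying (8) by $1+\cos v$ gives

$$P_s=(1+\cos v)q_r+\frac{\sin^2v}r\,q=\Phi_r+q^2\sin v.$$

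We also have

$$\Phi=P_r+\frac{(1+\cos v)\sin v}r,\qquad G_s+G_{rr}=\frac{G_r}r=-\frac G{2(T-s)}.$$

Combining these,

$$\partial_s(PG)=\partial_r(\Phi G-PG_r)+q^2\sin v\;G-\frac{v-\sin v\cos v}{2(T-s)}\,G.$$

The flux $\Phi G-PG_r$ vanishes at $r=0$. It also vanishes at infinity, because $v$ and $q$ are bounded. Integrating in $r$ gives (18). ∎

Since $0\le v\le\pi$ and $|q|\le2h$, we have

$$0\le X\le2h^2J,\qquad 0\le Y\le2J,$$

where $J=J(s,T-s)$. By (13), $\int_0^\infty h^2\,ds<\infty$. Gronwall's inequality in (18) therefore gives

$$\sqrt{\frac\tau{t+\tau}}\;J(0,t+\tau)\le J(t,\tau)\le C\,J(0,t+\tau)\qquad(0\le t<T_*,\ \tau>0). \tag{19}$$

The next lemma recovers the scale from $J$.

**Lemma 5.** *If $t<T_*$ and $\mu(t)^2\le\tau$, then, with an absolute implied constant,*

$$J(t,\tau)=\mu(t)\ln\frac\tau{\mu(t)^2}+O\big(\mu(t)+\tau h(t)\big). \tag{20}$$

*Proof.* By (14), replacing $v$ by $Q_\mu$ changes $J$ by at most $h\int_0^\infty re^{-r^2/4\tau}dr=2\tau h$. The interval $r\le\mu$ contributes $O(\mu)$. For $r\ge\mu$ we have $F(Q_\mu)=2\mu/r+O(\mu^3/r^3)$, and

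$$\int_\mu^\infty\frac2r\,e^{-r^2/4\tau}\,dr=\ln\frac\tau{\mu^2}+O(1).$$

This proves (20). ∎

## 5. Proof of the trichotomy: Theorem 1(a) and (b)

**Step 1: global existence.** Suppose $T_*<\infty$. By (15),

$$\|w\|_\infty\le\|v_r\|_\infty\le2/\mu+3h,$$

so $\mu(t_n)\to0$ along some sequence $t_n\uparrow T_*$. Fix $\tau\in(0,1)$ and let $n\to\infty$ in (19) and (20). We get

$$\sqrt{\frac\tau{T_*+1}}\;J(0,T_*)\le C\tau,$$

with $C$ independent of $\tau$. This is false for small $\tau$. Hence $T_*=\infty$.

**Step 2: upper bound for $\mu$.** By (16), $\ln(t/\mu^2)\ge\delta\ln t$ for large $t$. Take $\tau=t$ in (20), and use (19), (17) and (13). This gives $\mu\,(\delta\ln t-C)\le Cm(t)$. As $\mu$ is continuous,

$$\mu(t)\lesssim\frac{m(t)}{\ln(2+t)}\qquad(t\ge0). \tag{21}$$

**Step 3: the negative term in (18) is negligible.** Let $t$ be large, and choose

$$\tau=\frac t{\ln t},\qquad T=t+\tau\le2t.$$

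By (19) and (17), $J(s,T-s)\lesssim m(t)$ for $0\le s\le t$. Pointwise,

$$v-\sin v\cos v\le v^3\le2\pi Q_\mu^2+2(v-Q_\mu)^2\,v.$$

Since $\int_0^\infty Q_\mu^2\,dr=C\mu$, estimates (14) and (21) give

$$Y(s)\lesssim\mu(s)+(1+s)^{-2\delta}J(s,T-s)\lesssim\frac{m(t)}{\ln(2+s)}\qquad(0\le s\le t).$$

Splitting the time integral at $s=\sqrt t$ and using $T/\tau=1+\ln t$, we find

$$\int_0^t\frac{Y(s)}{T-s}\,ds\lesssim m(t)\Big(\frac1{\sqrt t}+\frac{\ln(T/\tau)}{\ln t}\Big)=o(m(t)). \tag{22}$$

**Step 4: lower bound for $\mu$.** By (16), $\mu(t)^2\le\tau$ for large $t$, so (20) applies. We have $\ln(\tau/\mu^2)=\ln(t/\mu^2)-\ln\ln t$. By (21) and (13), both $\mu\ln\ln t$ and $\tau h(t)$ are $o(m(t))$. Therefore

$$J(t,\tau)=\mu\ln(t/\mu^2)+o(m(t)).$$

Now integrate (18) over $[0,t]$ and use (22):

$$\boxed{\ \mu(t)\ln\frac t{\mu(t)^2}=J(0,T)+\int_0^tX(s)\,ds+o(m(t)).\ } \tag{23}$$

Since $X\ge0$, (17) shows that $\mu\ln(t/\mu^2)\gtrsim m(t)\gtrsim1$.

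For large $t$ this rules out $\mu\le1/t$, because then $\mu\ln(t/\mu^2)\le3\mu\ln(1/\mu)\le 3t^{-1}\ln t$. So $\ln(t/\mu^2)\le3\ln t$, and $\mu\gtrsim m(t)/\ln t$. Together with (21), this proves $\mu\asymp m(t)/\ln t$.

**Step 5: gradient and profile.** By (13) and (16), $\mu h\to0$. So (15) gives $\|v_r\|_\infty=(2+o(1))/\mu$, which completes (a).

The first two bounds in (b) follow from (14), (15) and (13). They survive the cut-off, because $(1-\eta(r/\sqrt t))Q_\mu$ is $O(\mu/\sqrt t)=O(t^{-\delta})$ and its $r$-derivative is $O(\mu/t)$.

Finally, $\arctan$ is increasing and concave on $[0,\infty)$ and vanishes at $0$. Hence $v/Q_\mu$ lies between $1$ and $\lambda/\mu$, and

$$\Big|\frac v{Q_\mu}-1\Big|\le\frac{|\lambda-\mu|}\mu\le\frac{hr^2}{2\mu}\lesssim\frac{r^2\ln t}t.$$

This proves (b), and with it the theorem of Wei, Zhang and Zhou. ∎

## 6. Exact constants and large data

### Proof of Theorem 1(c)

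By (a),

$$\ln(t/\mu^2)=\big(\min(\gamma-1,1)+o(1)\big)\ln t.$$

It remains to evaluate the right side of (23).

Let $\gamma>2$. The sum $J(0,T)+\int_0^tX\,ds$ is positive. It is bounded, by (17) and $X(s)\lesssim h(s)^2m(t)$. It is also nondecreasing in $t$ for $t\ge e$, because $T=t+t/\ln t$, and hence the weight $G$, increase with $t$. So it has a finite positive limit.

Let $\gamma\le2$, so that $m(t)\to\infty$. Besides $X(s)\lesssim h(s)^2m(t)$, Lemma 3 and (12) give

$$X(s)\lesssim\int_0^\infty H^2\,dr\le\|H\|_\infty^2+\|H\|_{L^2}^2\lesssim1.$$

By dominated convergence,

$$\frac1{m(t)}\int_0^tX\,ds\lesssim\int_0^\infty\min\Big\{h(s)^2,\frac1{m(t)}\Big\}\,ds\longrightarrow0.$$

Moreover $F(v_0)=(A+o(1))r^{1-\gamma}$ at infinity, so

$$J(0,T)=(A+o(1))\int_1^\infty r^{1-\gamma}e^{-r^2/4T}\,dr.$$

Since $T/t\to1$, the last integral is asymptotic to $2^{1-\gamma}\Gamma(1-\gamma/2)\,t^{1-\gamma/2}$ if $\gamma<2$, and to $\frac12\ln t$ if $\gamma=2$. Substituting in (23) proves (c). ∎

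### Proof of Theorem 2

Let $U$ be the solution with the model datum (4), and let $U_L(r,t)=U(r/L,t/L^2)$. The datum of $U_L$ corresponds to $\lambda_0=aL\langle r/L\rangle^{2-\gamma}$. The ratio of this function to $\langle r\rangle^{2-\gamma}$ lies between $aL$ and $aL^{\gamma-1}$. Both numbers tend to $0$ as $L\to0$ and to $\infty$ as $L\to\infty$.

Given an admissible $v_0$, we can therefore choose $L$ so large that

$$U_{1/L}\le v\le U_L$$

at $t=0$. By comparison for the $w$-equation, this ordering persists for $t<T_*$.

Put $\nu(t)=m(t)/\ln(2+t)$. The left inequality and Theorem 1(a) give

$$\|w(t)\|_\infty\le\|\partial_rU_{1/L}(t)\|_\infty\lesssim1/\nu(t).$$

Hence $T_*=\infty$. For large $t$, apply (6) with $t_1=t-\nu(t)^2\ge t/2$, using $\|\nabla e^{s\Delta}\phi\|_\infty\lesssim s^{-1/2}\|\phi\|_\infty$. This gives $\|v_r(t)\|_\infty\lesssim1/\nu(t)$.

The right inequality gives $|v_r(0,t)|\ge|\partial_rU_L(0,t)|\gtrsim1/\nu(t)$, since both functions equal $\pi$ at $r=0$. ∎

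### A remark on the range of the profile

Theorem 1(b) gives $v/Q_\mu\to1$ for $r=o(\sqrt{t/\ln t})$. For $\gamma<2$ this is also the range in which the bubble dominates in [1], whose tail correction has size $rt^{-\gamma/2}$ for $r\le\sqrt t$.

For $\gamma\ge2$ and the model datum, we have in addition $v\asymp Q_\mu$ on the whole region $r\le2\sqrt t$. Indeed $g(\cdot,0)\le0$, so the comparison in Lemma 3, with $y=g$ and $b=0$, gives $g\le0$. Thus $v\le Q_\mu$.

For the lower bound, $v\ge0$ is a supersolution of $Z_s=Z_{rr}+Z_r/r-Z/r^2$. This linear equation has the solution $Z=r^{-1}e^{-r^2/4(s-t/2)}$ for $s>t/2$. By (a) and (b), $v(1,s)\gtrsim\mu(t)$ for $t/2\le s\le t$. Comparison on $r\ge1$ gives $v(r,t)\gtrsim\mu(t)\,r^{-1}e^{-r^2/2t}$, and (b) covers $r\le1$.
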